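\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{_{\bar 0}}
\newcommand{\od}{_{\bar 1}}

\title{Maximal subalgebras of Jordan superalgebras\\ of matrices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\vspace{-1.5cm}

\begin{abstract}
An elementary proof is given of the description, due to Elduque,
Laliena and Sacrist\'an, of the maximal subalgebras of the simple
Jordan superalgebras $A^+$ and $H(A,*)$. It needs neither the
classification of simple Jordan superalgebras nor their universal
enveloping algebras. The proof corrects the description in two small
cases and also settles the cases that were left open.
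\end{abstract}

\section{Introduction.}

The list of simple Jordan superalgebras of finite dimension, over an
algebraically closed field of characteristic zero, is due to V.~Kac
\cite{Kac} and I.~Kantor \cite{Kan}. Four of its series consist of
matrices. They are the superalgebras $A^+$ and $H(A,*)$ attached to a
simple associative superalgebra $A$ and a superinvolution $*$.

The study of maximal subalgebras of classical algebras goes back to
E.~Dynkin \cite{Dy} for Lie algebras, and to M.~Racine \cite{Ra} for
associative and Jordan algebras. A.~Elduque, J.~Laliena and
S.~Sacrist\'an treated associative superalgebras in \cite{ELS1}, and
then $A^+$ and $H(A,*)$ in \cite{ELS}. Write $B'$ for the associative
subalgebra of $A$ generated by $B$. The main result of \cite{ELS},
stated there as Theorems 4.4, 4.5, 5.1 and 5.2, describes the maximal
subalgebras $B$ which are semisimple or satisfy $B'\ne A$. (All our
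references to \cite{ELS} are to the arXiv text of June 2006. We have
not compared it with the journal text.)

The proof in \cite{ELS}, the only one known to us, uses the
Kac--Kantor classification, Zelmanov's theorem on semisimple Jordan
superalgebras, the universal enveloping algebras found by Shestakov
and by Mart\'{\i}nez and Zelmanov \cite{MZ}, an extension theorem of
G\'omez-Ambrosi, and the results of \cite{Ra,ELS1}. Maximality is then
checked by matrix computations, separately for each superinvolution.

The aim here is to prove the four theorems without these tools. The
key remark is that, if $B'=A$, then $A\ev$ is generated by $B\ev$ and
the squares of the odd elements of $B$, and these squares act on
$B\ev$ as derivations. This forces $B\ev$ to be semisimple, and then
$B$ can be found by hand.

The four theorems appear below as Theorems \ref{th:A1}, \ref{th:A2},
\ref{th:H1} and \ref{th:H2}. The first two differ from the statements
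in \cite{ELS} by one example each, and these corrections are
necessary: $M_{2,2}(F)^+$ has a simple maximal subalgebra which
generates $M_{2,2}(F)$ and is not of the form $H(A,*)$, and $Q_1(F)^+$
is not maximal in $M_{1,1}(F)^+$. Since our argument never assumes
that $B$ is semisimple, it also answers the three questions posed in
\cite{ELS}.

\medskip

Let us fix the notation. \emph{Throughout, $F$ is an algebraically
closed field of characteristic zero, dimensions are finite, and
subalgebras and ideals are graded.} The parity of a homogeneous
element $a$ is $\bar a$. In an associative superalgebra $A$, the
bracket $[a,b]=ab-ba$ is always the ordinary commutator, and $\tr$ is
the ordinary trace of matrices. The product of $A^+$ is
$a\circ b=\frac12(ab+(-1)^{\bar a\bar b}ba)$. Any subalgebra of $A^+$
is closed under the triple product
\begin{align*}
\{a,b,c\}&=abc+(-1)^{\bar a\bar b+\bar a\bar c+\bar b\bar c}cba\\
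&=2\bigl((a\circ b)\circ c+a\circ(b\circ c)
 -(-1)^{\bar a\bar b}b\circ(a\circ c)\bigr).
\end{align*}
A superinvolution is a graded linear map with $a^{**}=a$ and
$(ab)^*=(-1)^{\bar a\bar b}b^*a^*$. Put $\widehat a=a+a^*$. These
elements form the subalgebra $H(A,*)$ of $A^+$, and
\begin{equation}\label{eq:hat}
2a\circ b=\widehat{ab},\qquad \{a,b,c\}=\widehat{abc}
\qquad\text{for } a,b,c\in H(A,*).
\end{equation}

The following standard facts will be used.

\begin{enumerate}
\item[1)] (Wall \cite{Wall}) A simple associative superalgebra is
either $M_{p,q}(F)=\End(V)$, where $\dim V\ev=p$ and $\dim V\od=q$, or
the centralizer $Q_n(F)=M_n(F)\oplus M_n(F)\zeta$ of
$\zeta=\bigl(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\bigr)$ in
$M_{n,n}(F)$.

\item[2)] (Graded Burnside theorem, see \cite{Ra2}) A subalgebra of
$\End(V)$ which contains $1$, and has no invariant graded subspaces
but $0$ and $V$, is $\End(V)$ or, in a suitable basis, $Q_n(F)$.

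\item[3)] (See \cite{GS,Ra2}) A superinvolution of
$A=M_{p,q}(F)=\End(V)$ is the adjoint map,
$(av|w)=(-1)^{\bar a\bar v}(v|a^*w)$, of a nondegenerate homogeneous
form which is supersymmetric or superskewsymmetric. Then $H(A,*)$ is
orthosymplectic if the form is even, and is $p(n)$ if it is odd. In
both cases its odd part has dimension $pq$.

\item[4)] (Engel's theorem, in Jacobson's form \cite[II.2]{JaL}) If a
space $N$ of nilpotent matrices is closed under $ab+ba$, then $N^r=0$
for some $r$.
\end{enumerate}

Note that an odd element $\xi$ with $\xi^2=1$ never satisfies
$\xi^*=\pm\xi$, because $(\xi^2)^*=-(\xi^*)^2$. In particular $Q_n(F)$
has no superinvolution, since the odd part of its center is $F\zeta$.

From now on $A$ is simple and, as in \cite{ELS}, $A\od\ne0$. We leave
aside $Q_1(F)^+$ and $p(1)$, which have dimension $2$ and whose
maximal subalgebras are their even and odd parts. The remaining
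superalgebras $J=A^+$ and $J=H(A,*)$ are simple. Hence their maximal
subalgebras contain $1$: one that did not would be an ideal
complementary to $F1$. A subalgebra $B$ of $A^+$ will be called
\emph{generating} if $1\in B$ and $B'=A$.

\medskip

Section 2 presents three families of generating subalgebras, and
Section 3 shows that the only others are $A^+$ and $H(A,*)$. The
maximal subalgebras of $A^+$ are obtained in Section 4, and those of
$H(A,*)$ in Section 5.

\section{Three families of examples.}

\noindent\textbf{a)}\quad For $k\geq1$, let $A$ be the Clifford
algebra on anticommuting generators $u_1,\dots,u_k,\xi$ of square $1$,
graded so that the $u_i$ are even and $\xi$ is odd. Put
$n=2^{\lfloor k/2\rfloor}$. If $k$ is odd, then $A\cong M_{n,n}(F)$.
If $k$ is even, then $u_1\cdots u_k\xi$ is central and $A\cong Q_n(F)$.
The subspace
\[
\Gamma_k=F1+Fu_1+\dots+Fu_k+F\xi
\]
is a generating subalgebra of $A^+$. It is not semisimple, as $F\xi$
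is an ideal with $\xi\circ\xi=0$. The example in \cite[\S4.3]{ELS} is
$\Gamma_1$.

\medskip

\noindent\textbf{b)}\quad For $m\ge1$, let $V(m)$ have a basis
$v_0,\dots,v_{2m}$, where $v_i$ has the parity of $i$, and let
$A=\End(V(m))$. Let $e,f$ be the projections onto the even and odd
parts. With $v_{-1}=v_{2m+1}=0$, define
\begin{equation}\label{eq:Vm}
yv_i=v_{i+1},\quad xv_i=\gamma_iv_{i-1},\qquad
\gamma_{2j}=-j,\quad\gamma_{2j+1}=m-j.
\end{equation}
Then $[x,y]=me-(m+1)f$, so
\[
T_m=Fe+Ff+Fx+Fy
\]
is a subalgebra of $A^+$. It is the simple superalgebra
$D_t\cong D_{1/t}$ of Kac's list, with $t=-\frac{m+1}{m}$. A nonzero
invariant subspace contains $\ker x=Fv_0$, and hence is $V(m)$. So
$T_m$ is generating, by Burnside's theorem.

Let $(v_i|v_j)$ be $\varepsilon_i=(-1)^{\lfloor i/2\rfloor}$ if
$i+j=2m$, and $0$ otherwise. The adjoint map $*$ of this form fixes
$e$ and $f$. It fixes $y$ and $x$ because
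$\varepsilon_{i+1}=(-1)^i\varepsilon_i$ and
$\gamma_{2m+1-i}=-\gamma_i$. As these elements generate $A$, the map
$*$ is a superinvolution, and it is the only one with
$T_m\subseteq H(A,*)$. By dimensions, equality holds exactly when
$m=1$. The module and the form are those of \cite[\S3]{ELS}.

\medskip

\noindent\textbf{c)}\quad Write
$A=M_{2,2}(F)=M_2(F)\otimes M_{1,1}(F)$, the first factor being even.
In the second factor put $d=e_{11}-e_{22}$ and
$w=e_{12}+\lambda e_{21}$, with $\lambda\in\{0,1\}$. Let
\[
P_\lambda=1\otimes(F1+Fw)+sl_2(F)\otimes(Fd+Fe_{21}).
\]
For $s,s'\in sl_2(F)$ the matrix $s\circ s'$ is scalar, and
\begin{gather*}
(s\otimes d)\circ(s'\otimes d)=(s\circ s')\otimes1,\qquad
(s\otimes d)\circ(s'\otimes e_{21})=\tfrac12[s',s]\otimes e_{21},\\
(1\otimes w)\circ(s\otimes e_{21})=\tfrac12s\otimes d.
\end{gather*}
Up to order, the other Jordan products of such elements vanish. Thus
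$P_0$ and $P_1$ are isomorphic subalgebras of $A^+$. They are
generating, since their even part generates $A\ev$ and their odd part
has nonzero components in both off-diagonal blocks.

One has $P_0=H(A,*)\cong p(2)$, where $*$ is the tensor product of
$s\mapsto\tr(s)1-s$ and the superinvolution of $M_{1,1}(F)$ which fixes
$1,e_{12}$ and negates $d,e_{21}$. So $P_1$ is simple too. But it lies
in no $H(A,*)$, because it contains the odd element $\xi=1\otimes w$
of square $1$. Note also that $(P_1)\ev+F\xi$ is a copy of $\Gamma_3$.

These representations of $p(2)$ are due to Mart\'{\i}nez and Zelmanov
\cite{MZ}; see also \cite{KS}. The family $\Gamma_k$ and the inclusion
$\Gamma_3\subset P_1$ have Lie counterparts in the work of
I.~Shchepochkina \cite{Sh}: the normalizers of the Heisenberg
superalgebras, one of which lies in Sergeev's superalgebra
$\mathfrak{as}$.

\section{Generating subalgebras.}

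In this section $B$ is a generating subalgebra of $A^+$. For
$a\in B\ev$ and $x,y\in B\od$, the element $[x,y]=2x\circ y$ lies in
$B\ev$ and has trace zero, a remark already used in \cite{ELS}.
Besides,
\begin{gather}
[x^2,a]=2[x,a\circ x]\in B\ev,\qquad [x^2,y]=2x\circ[x,y],
\label{eq:sq}\\
2xy=[x,y]+(x+y)^2-x^2-y^2.\label{eq:pol}
\end{gather}

\begin{lemma}\label{le:even}
The algebra $A\ev$ is generated by $B\ev$ and the squares $x^2$,
$x\in B\od$, and $A\od=A\ev B\od=B\od A\ev$. The form $\tr(ab)$ is
nondegenerate on $B\ev$.
\end{lemma}

\begin{proof}
The relation $xa+ax\in B\od$ allows us to move the odd factors of a
product of homogeneous elements of $B$ to either end. With
\eqref{eq:pol}, this gives the first assertion.

Let $N$ be the radical of the form on $B\ev$. For $n\in N$,
$a,b\in B\ev$ and $x\in B\od$,
\[
\tr\bigl((a\circ n)b\bigr)=\tr\bigl(n(a\circ b)\bigr)=0,\qquad
\tr\bigl([x^2,n]b\bigr)=-\tr\bigl(n[x^2,b]\bigr)=0,
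\]
by \eqref{eq:sq}. So $an+na$ and $x^2n-nx^2$ lie in $N$, and therefore
$A\ev N\subseteq NA\ev$. Each $n\in N$ is nilpotent, since
$\tr(n^i)=0$ for all $i\ge1$. By Engel's theorem $N^r=0$ for some $r$.
Then $NA\ev$ is a nilpotent ideal of the semisimple algebra $A\ev$,
and $N=0$.
\end{proof}

The next lemma is a Peirce computation of the kind used by
W.~Martindale \cite{Mar}. The passage to $A\oplus A^{op}$ is
classical, and occurs also in \cite{ELS}.

\begin{lemma}\label{le:three}
If $1=e_1+e_2+e_3$ for nonzero orthogonal idempotents $e_i\in B\ev$,
then $B=A^+$ or $B=H(A,*)$ for a superinvolution $*$.
\end{lemma}

\begin{proof}
Let $A^{op}$ be $A$ with the product $(-1)^{\bar a\bar b}ba$, and let
$*$ be the exchange superinvolution of $A\oplus A^{op}$. Identify $B$
with $\{(b,b):b\in B\}$, and let $R$ be the associative subalgebra it
generates. Then $R^*=R$, and $R$ projects onto both simple summands.
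So either $R=A\oplus A^{op}$, or the first projection is an
isomorphism $R\to A$. In both cases $Re_iR=R$, and it is enough to
prove that $B=H(R,*)$.

Put $X_{ij}=e_iBe_j$. If $x=e_ibe_j$, then
$\widehat x=\{e_i,b,e_j\}\in B$. If $x\in X_{ij}$ and $y\in X_{jl}$
with $i\ne l$, then $e_i\widehat y\,\widehat xe_l=0$, so
$e_i(\widehat x\circ\widehat y)e_l$ is $xy$ or $\frac12xy$. Hence
\begin{equation}\label{eq:del}
X_{ij}X_{jl}\subseteq X_{il}\qquad\text{for } i\ne l.
\end{equation}

Now $e_1Re_2=e_1Re_3Re_2$ is the sum of the spaces
$X_{i_0i_1}X_{i_1i_2}\cdots X_{i_{r-1}i_r}$, where the sequence
$i_0,\dots,i_r$ starts with $1$, ends with $2$ and contains $3$. By
\eqref{eq:del}, such a space can only grow if we delete an index whose
two neighbours differ. Mark one occurrence of $3$, and delete other
indices as long as possible. The result has period two on each side of
the mark, so it is
\[
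1,3,\dots,1,\mathbf 3,2,\dots,3,2.
\]
Delete the marked index. Then delete repeatedly the index before the
first $2$, until the sequence starts with $1,2$. Finally delete
repeatedly the second index, until $1,2$ is all that remains. Thus
$e_1Re_2=X_{12}$.

By symmetry, $\widehat x\in B$ for all $x\in e_iRe_j$ with $i\ne j$.
If also $y\in e_jRe_i$, then
$\widehat{xy}=2e_i(\widehat x\circ\widehat y)e_i\in B$, and the
products $xy$ span $e_iRe_i$. So $\widehat r\in B$ for every $r\in R$.
\end{proof}

Without three idempotents, a classical argument (see \cite{JaJ})
determines $B\ev$.

\begin{lemma}\label{le:two}
If Lemma \ref{le:three} does not apply, then $B\ev=F1\oplus U$ for a
subspace $U$ whose elements have scalar squares. Any such $U$ has a
basis $u_1,\dots,u_k$ of anticommuting elements of square $1$.
\end{lemma}

\begin{proof}
Let $e$ be a primitive idempotent of $B\ev$. Each element of $eB\ev e$
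has a single eigenvalue on the image of $e$, since its spectral
projections lie in $B\ev$. So the elements of trace zero in $eB\ev e$
are nilpotent. They form a totally isotropic subspace for the trace
form, orthogonal to $e$, hence to $eB\ev e$ and to $B\ev$. By Lemma
\ref{le:even}, $eB\ev e=Fe$.

Thus either $B\ev=F1$, or $1=e+f$ with $e,f$ primitive and
$B\ev=Fe\oplus Ff\oplus W$, where $W\subseteq eAf+fAe$. For $w\in W$,
the element $w^2\in Fe+Ff$ commutes with $w$, so it is scalar. As
$e-f$ anticommutes with $W$, we may take $U=F(e-f)+W$.

If $u\in U$ and $u\circ U=0$, then $u^2=0$ and $\tr(uB\ev)=0$, so
$u=0$. Hence the form $u\circ v$ on $U$ has an orthonormal basis.
\end{proof}

Assume now that Lemma \ref{le:three} does not apply. There are three
cases, which match the examples of Section 2. Note that $k=0$ implies
$[B\od,B\od]=0$, by traces.

\medskip

\noindent\textbf{a)}\quad \emph{Suppose that $[B\od,B\od]=0$.} By
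\eqref{eq:sq} the squares $x^2$, $x\in B\od$, are even and central in
$A$, hence scalar. By \eqref{eq:pol}, $B\od B\od\subseteq F1$. These
products do not all vanish, since
$0\ne A\od A\od=A\ev B\od B\od A\ev$. So some $\xi\in B\od$ has
$\xi^2=1$, and $B\od=(B\od\xi)\xi=F\xi$.

Take now $U=\{a\in B\ev:a\circ\xi=0\}$, which is a complement of $F1$
in $B\ev$. For $u\in U$ one has $u^2\xi=u^2\circ\xi\in F\xi$, so $u^2$
is scalar. With a basis of $U$ as in Lemma \ref{le:two}, $A$ is a
quotient of the simple superalgebra of Example a), and $B=\Gamma_k$.
Here $k\geq1$, because $A\not\cong Q_1(F)$.

\medskip

\noindent\textbf{b)}\quad \emph{Suppose that $[B\od,B\od]\ne0$ and
$k=1$.} Then $B\ev=Fe\oplus Ff$, for the idempotents
$e,f=\frac12(1\pm u_1)$. For $x\in B\od$, the element $[x^2,e]$ lies
in $B\ev\cap(eAf+fAe)=0$. So $e$ is central in $A\ev$, by Lemma
\ref{le:even}. It follows that $A=\End(V)$ and that $eV$, $fV$ are the
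homogeneous components of $V$, say of dimensions $p\geq q$.

By traces, $[x,y]=\omega(x,y)c$ for $x,y\in B\od$, where $c=qe-pf$ and
$\omega$ is a nonzero alternating form. Since $z\mapsto[c,z]$ is
injective on $A\od$, the Jacobi identity gives
\[
\omega(x,y)z+\omega(y,z)x+\omega(z,x)y=0\qquad(x,y,z\in B\od).
\]
Hence $\dim B\od=2$. Also $2z\circ c=(q-p)z$ for odd $z$. If $p=q$,
the squares $x^2$ are therefore central by \eqref{eq:sq}, so
$A\ev=B\ev$ and $B=M_{1,1}(F)^+=A^+$.

If $p>q$, put $m=q/(p-q)$ and choose a basis $x,y$ of $B\od$ with
$[x,y]=me-(m+1)f$. For $h=xy+yx$, \eqref{eq:sq} gives
$[h,x]=[y,x^2]=x$ and $[h,y]=[x,y^2]=-y$, so $x$ and $y$ are
nilpotent. Take a homogeneous $v_0\ne0$ with $xv_0=0$, and put
$v_i=y^iv_0$. The recursion
\[
xv_{i+1}=yxv_i+[x,y]v_i
\]
shows that $xv_{i+1}\in Fv_i$. Thus the nonzero $v_i$, which are
independent, span an invariant subspace and form a basis of $V$. Their
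parities alternate, so $p=q+1$, $m=q$ and $v_0\in eV$. The recursion
now yields \eqref{eq:Vm}, that is, $B=T_m$.

\medskip

\noindent\textbf{c)}\quad \emph{Suppose that $[B\od,B\od]\ne0$ and
$k\geq2$.} Each $u_i$ is conjugate to $-u_i$ and so has trace zero.
Hence $[B\od,B\od]\subseteq U$. The commuting automorphisms
$a\mapsto u_iau_i$ preserve $B$ and, as is usual for bimodules over
the Jordan algebra of a form (compare \cite{JaJ,RZ}), we diagonalize
them. Call a common eigenvector \emph{pure}, and its list of
eigenvalues $\pm1$ its \emph{sign}. Signs are multiplicative. The pure
elements of $U$ are the multiples of the $u_i$, and their signs have
exactly one entry $+1$. If $x\in B\od$ commutes with $u_i$, then
$u_ix=u_i\circ x\in B\od$. If, besides, $y\in B\od$ anticommutes with
$u_i$, then
\begin{equation}\label{eq:anti}
u_i(xy+yx)=[u_ix,y]\in U.
\end{equation}

\noindent\textbf{c.1)}\quad \emph{The algebra $C$ generated by $B\ev$
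is $A\ev$.} By Lemma \ref{le:even} it is enough to show that $xy\in C$
for pure $x,y\in B\od$. If their signs differ, this follows from
\eqref{eq:anti} and $[x,y]\in U$. If they have the same sign and
commute with some $u_i$, then $u_ix$ and $y$ have different signs, so
$xy=u_i(u_ix)y\in C$. Otherwise $x$ and $y$ anticommute with $U$. Then
$x^2$, $y^2$ and $(x+y)^2$ commute with $U$ and, by \eqref{eq:sq},
with $B\od$. So they are scalars, and \eqref{eq:pol} applies.

\medskip

\noindent\textbf{c.2)}\quad \emph{One has $k=3$.} After renumbering,
there are pure $x,y\in B\od$ with $[x,y]=u_1$. Exactly one of them
commutes with $u_2$, and we may assume that it is $x$. Since
$\tr([u_1,x]y)=\tr(u_1[x,y])\ne0$, the element $x$ anticommutes with
$u_1$. So $u_2x\in B\od$ commutes with $u_1$, and $u_1u_2x\in B\od$.
Therefore $U$ contains
\[
u_2(xy+yx)\qquad\text{and}\qquad[u_1u_2x,x]=2u_1u_2x^2.
\]
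These are not both zero, for otherwise $x^2=0$ while $2xy=u_1$ is
invertible. A nonzero one has the sign of $u_1u_2$, which has $k-2$
entries $+1$. So $k-2=1$.

\medskip

\noindent\textbf{c.3)}\quad Now $A\ev$ is a quotient of the Clifford
algebra $M_2(F)\oplus M_2(F)$ of $U$. Its two simple modules are given
by $u_i\mapsto s_i$ and $u_i\mapsto-s_i$, where $s_1,s_2,s_3$ are the
Pauli matrices. If $A\ev\cong M_2(F)$, then $A=Q_2(F)$, $B\ev=A\ev$,
and $B\od\zeta$ is a nonzero ideal of the simple Jordan algebra
$M_2(F)^+$. So $B=A^+$.

Otherwise $A=M_2(F)\otimes M_{1,1}(F)$ with $u_i=s_i\otimes d$, in the
notation of Example~c). The decomposition by signs reads
\[
B\od=1\otimes E_0+s_1\otimes E_1+s_2\otimes E_2+s_3\otimes E_3,
\qquad E_i\subseteq Fe_{12}+Fe_{21}.
\]
For $i\ne j$ and $a,b\in Fe_{12}+Fe_{21}$,
\begin{gather*}
u_i\circ(s_j\otimes a)=s_is_j\otimes da,\qquad
[s_1\otimes a,s_2\otimes a]=2s_1s_2\otimes a^2,\\
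[1\otimes a,1\otimes b]=1\otimes[a,b].
\end{gather*}
The first formula gives $dE_j=E_l$ for distinct $j,l\geq1$, so
$E_1=E_2=E_3$. Recall that $[B\od,B\od]\subseteq sl_2(F)\otimes d$. As
$a^2$ is scalar, the second formula gives $a^2=0$ on $E_1$, so $E_1$
is $0$, $Fe_{12}$ or $Fe_{21}$. The third gives $[E_0,E_0]=0$, so
$\dim E_0\leq1$. Since $[B\od,B\od]\ne0$, the spaces $E_0$ and $E_1$
are distinct lines. Conjugation by a monomial matrix in the second
factor makes $E_1=Fe_{21}$ and $E_0=F(e_{12}+\lambda e_{21})$ with
$\lambda\in\{0,1\}$, that is, $B=P_\lambda$.

\medskip

Since $T_1$ and $P_0$ are of the form $H(A,*)$, we have proved:

\begin{theo}\label{th:gen}
Up to isomorphism of the pair $(A,B)$, a generating subalgebra $B$ of
$A^+$ is one of
\[
A^+,\qquad H(A,*),\qquad T_m\ (m\geq2),\qquad P_1,\qquad
\Gamma_k\ (k\geq1).
\]
\end{theo}

Section 2 shows that these five possibilities exclude each other. The
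inclusions among them are easy to find.

\begin{coro}\label{co:inc}
Let $B\subsetneq S\subsetneq A^+$ be generating subalgebras. Then, up
to isomorphism, either $B=T_m$ with $m\geq2$ and $S=H(A,*)$ for the
superinvolution of Example b), or $B=\Gamma_3$ and $S$ is a copy of
$P_1$.
\end{coro}

\begin{proof}
Suppose that $S\subseteq H(A,*)$ for some $*$. Then $B$ has no odd
element of square $1$. Nor is $B=H(A,\diamond)$, since $\diamond$
would agree with $*$ on $B$, hence on $A$. So $B=T_m$. The same
argument applies to $S$ unless $S=H(A,*)$, and $\dim S>4$. So
$S=H(A,*)$.

Otherwise $S$ is $P_1$ or $\Gamma_k$, and it contains an odd $\xi$
with $\xi^2=1$. Then $A\not\cong M_{m+1,m}(F)$, so $B$ is not $T_m$.
If $B=H(A,*)$, then $B\od=S\od$: for $\Gamma_k$ because $B\od\ne0$,
and for $P_1$ because both have dimension $4$. This would give
$\xi^*=\xi$, which is impossible. So $B$ too is $P_1$ or $\Gamma_k$.
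As $A$ determines $k$, dimensions leave only $B=\Gamma_3$ and $S=P_1$.
\end{proof}

\section{Maximal subalgebras of $A^+$.}

\subsection{$B$ semisimple with $B'=A$.}

By Theorem \ref{th:gen} and Corollary \ref{co:inc}, a generating
subalgebra is maximal in $A^+$ exactly when it is $H(A,*)$, $P_1$, or
$\Gamma_k$ with $k\ne3$. The $\Gamma_k$ are not semisimple. Hence:

\begin{theo}\label{th:A1}
A semisimple subalgebra $B$ of $A^+$ with $B'=A$ is maximal if and
only if either $B=H(A,*)$ for a superinvolution $*$ of $A$, or
$(A,B)\cong(M_{2,2}(F),P_1)$.
\end{theo}

The second possibility is missing in \cite[Theorem 4.4]{ELS}. It is
isomorphic to $p(2)$, but differently embedded.

\subsection{$B'\ne A$.}

If $B$ is maximal in $A^+$ and $B'\ne A$, then $B=B'$, and this is a
maximal subalgebra of $A$. Conversely, let $C$ be a maximal subalgebra
of $A$, so that $1\in C$, and let $S\supsetneq C$ be a subalgebra of
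$A^+$. Let $V$ be the natural module of $A$. The subspaces $eV$, with
$e$ an even idempotent of $A$, are all the graded subspaces if
$A=\End(V)$, and those stable under $\zeta$ if $A=Q_n(F)$.

\medskip

\noindent\textbf{(1)}\quad Suppose that $C$ leaves invariant some $eV$
with $e\ne0,1$, and put $f=1-e$. Then $C=eAe+eAf+fAf$ and
$S=C\oplus M$, with $0\ne M\subseteq fAe$. For $a\in fAf$, $z\in M$
and $b\in eAe$ one has $az=2a\circ z$ and $zb=2z\circ b$. Thus
$M=fAMAe=fAe$ by simplicity, and $S=A$.

\medskip

\noindent\textbf{(2)}\quad Suppose that there is no such $e$. If
$A=\End(V)$, Burnside's theorem gives $C=Q_n(F)$, and we put
$w=\diag(I,-I)$. If $A=Q_n(F)$, it gives a minimal nonzero graded
$C$-invariant subspace $W\ne V$. Then $W+\zeta W=V$, and the sum is
direct by minimality. So $C$ is the stabilizer of $W$ in $A$, which is
isomorphic to $\End(W)$, and we put $w=\zeta$. In both cases $C$ is
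simple, $A=C\oplus Cw$, and $wc=\pm cw$ for homogeneous $c\in C$.

Unless $(A,C)=(M_{1,1}(F),Q_1(F))$, there are nonzero even idempotents
$e,f\in C$ with $e+f=1$. For $s\in S$,
\[
bs=\{e,b,s\}\quad(b\in eCf),\qquad bs=\{f,b,s\}\quad(b\in fCe).
\]
Since $eCf$ and $fCe$ generate $C$, we get $CS\subseteq S$, and then
$SC\subseteq S$ because $C\circ S\subseteq S$. Thus $S=C\oplus Iw$ for
a nonzero ideal $I$ of $C$, and $S=A$. In the excluded case,
$Q_1(F)=F1+F\xi$ lies properly in $\Gamma_1$. We have proved:

\begin{theo}\label{th:A2}
A subalgebra $B$ of $A^+$ with $B'\ne A$ is maximal if and only if
$B=C^+$ for a maximal subalgebra $C$ of $A$ with
$(A,C)\not\cong(M_{1,1}(F),Q_1(F))$.
\end{theo}

By Burnside's theorem $Q_1(F)$ is maximal in $M_{1,1}(F)$, so this
exception has to be added to \cite[Theorem 4.5]{ELS}.

\subsection{$B$ not semisimple with $B'=A$.}

Apart from the $\Gamma_k$, all the superalgebras in Theorem
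\ref{th:gen} are simple. So the question in \cite[\S4.3]{ELS}, whether
$\Gamma_1$ is the only example, has a negative answer:

\begin{theo}
Up to isomorphism, the maximal subalgebras $B$ of $A^+$ which satisfy
$B'=A$ and are not semisimple are the $\Gamma_k$ with $k\ne3$.
\end{theo}

\section{Maximal subalgebras of $H(A,*)$.}

Here $A=\End(V)$ with $\dim V\geq3$, and $H=H(A,*)$.

\subsection{$B'=A$.}

Corollary \ref{co:inc} settles this case at once, whether $B$ is
semisimple or not:

\begin{theo}\label{th:H1}
A subalgebra $B$ of $H$ with $B'=A$ is maximal if and only if, up to
isomorphism, $A=\End(V(m))$ with $m\geq2$, $*$ is the superinvolution
of Example b), and $B=T_m$. In particular $B\cong D_t$ with
$t=-\frac{m+1}{m}\ne0,\pm1,-2,-\frac12$.
\end{theo}

The direct implication contains \cite[Theorem 5.1]{ELS}, and the
converse answers the question that follows it. The question in
\cite[\S5.3]{ELS} is settled as well: every maximal subalgebra of $H$
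with $B'=A$ is simple. (The example proposed there has $B'\ne A$,
since it leaves invariant the span of $(1,0,0)^t$ and $(0,1,1)^t$.)

\subsection{$B'\ne A$.}

Say that an even idempotent $e\ne0,1$ has \emph{type} (i) if $e^*=e$,
and \emph{type} (ii) if $ee^*=e^*e=0$. Put $f=1-e$ and $g=ff^*$, so
that $g=f$ in type (i) and $g=1-e-e^*$ in type (ii). The stabilizer of
$eV$ in $H$ is the subalgebra
\[
H_e=\{h\in H:fhe=0\}.
\]
As $fhe=0$ implies $e^*hf^*=0$, one has $H_e=H(C,*)$, where
$C=eAe+fAf$ in type (i), and $C=eA+Ae^*+gAg$ in type (ii).

The next lemma holds for any $V\neq0$, even if its grading is trivial,
so it can be applied to corners of $A$. The dichotomy in its proof is
that of \cite{Dy,Ra}.

\begin{lemma}\label{le:red}
A subalgebra $B$ of $H$ with $1\in B$ and $B'\ne A$ lies in some
$H_e$, with $e$ of type {\rm(i)} or {\rm(ii)}. If $H_e=H$ for an
idempotent of either type, then $\dim V=2$ and $e+e^*=1$. In
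particular, if $H'\ne A$, there is an even idempotent $e$ with
$e+e^*=1$ and $e^*He=0$.
\end{lemma}

\begin{proof}
Since $B'$ is stable under $*$, it is not $Q_n(F)$. So there is a
minimal nonzero graded invariant subspace $W\ne V$. As $W^\perp$ is
invariant too, $W$ is nondegenerate or totally isotropic. In the first
case let $e$ be the orthogonal projection onto $W$. In the second, any
even projection $\pi$ onto $W$ satisfies $\pi^*\pi=0$, and
$e=\pi-\frac12\pi\pi^*$ is a projection onto $W$ of type (ii).

Let $H_e=H$. For $a\in gAe$ one has $a=f\widehat ae=0$. So $g=0$, and
$e+e^*=1$. If $e$ were a sum of two nonzero orthogonal even
idempotents $e_1,e_2$, any $0\ne a\in e_1^*Ae_2$ would give
$f\widehat ae=\widehat a\ne0$. So $e$ and $e^*$ have rank one.
\end{proof}

\begin{theo}\label{th:H2}
A subalgebra $B$ of $H$ with $B'\ne A$ is maximal if and only if
$B=H(C,*)$ where, for nonzero even idempotents $e,f$ with $e+f=1$,
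either
\begin{enumerate}
\item[{\rm(i)}] $e^*=e$, $C=eAe+fAf$, $H(eAe,*)'=eAe$ and
$H(fAf,*)'=fAf$, or
\item[{\rm(ii)}] $ee^*=e^*e=0$, $C=eA+Ae^*+gAg$ with $g=ff^*$, and
$H(gAg,*)'=gAg$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $\dim V\geq3$, Lemma \ref{le:red} shows that every $H_e$ is
proper, and that a maximal $B$ with $B'\ne A$ is some $H_e$. It
remains to decide when $H_e$ is maximal.

Suppose that one of the conditions on the corners fails. In type (i)
we may assume that it fails for $eAe$, as $H_e=H_f$. The lemma,
applied to $eAe$, gives $e=c+c^*$ for orthogonal even idempotents
$c,c^*$ with $c^*Hc=0$. Then $H_e\subseteq H_c$, and
$\widehat a\in H_c\setminus H_e$ for $0\ne a\in cAf$. In type (ii) the
lemma gives likewise $g=c+c^*$ with $c^*Hc=0$. Then
$H_e\subseteq H_{e+c}$, and $\widehat a\in H_{e+c}\setminus H_e$ for
$0\ne a\in cAe$. In either type $H_e$ is not maximal.

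Suppose now that the conditions hold, and let $S\supsetneq H_e$ be a
subalgebra of $H$. Consider the graded subspace
\[
M=\{a\in gAe:\widehat a\in S\}.
\]
Let $a\in M$. By \eqref{eq:hat}, $S$ contains
\begin{align*}
2h\circ\widehat a&=\widehat{ha}&&\text{for } h\in H(gAg,*),\\
2\widehat a\circ h&=\widehat{ah}&&\text{for } h\in H(eAe,*),
 \text{ in type (i)},\\
2\widehat a\circ\widehat b&=\widehat{ab}&&\text{for } b\in eAe,
 \text{ in type (ii)}.
\end{align*}
So $M$ is stable under $gAg$ on the left and $eAe$ on the right. By
simplicity, $M=gAMAe$ is $0$ or $gAe$. In type (i),
$H=H_e\oplus\widehat{gAe}$, so $M\ne0$ and $S=H$.

In type (ii),
\[
H=H_e\oplus\widehat{fAe}=H_e\oplus\widehat{gAe}\oplus\widehat{e^*Ae}.
\]
The map $s\mapsto(1-g)s(1-g)$ preserves $S$, kills $\widehat{gAe}$ and
fixes $\widehat{e^*Ae}$. Hence $S=H_e\oplus\widehat M\oplus Z$, with
$Z=S\cap e^*Ae$. If $M\ne0$, then $M=gAe$, and $S$ contains
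$2\widehat a\circ\widehat b=\widehat{a^*b}$ for all $a,b\in gAe$. The
products $a^*b$ span $e^*AgAe=e^*Ae$, so $S=H$. If $Z\ne0$, take
$z\in Z$, $a\in eAf^*$ and $b\in eAe$. Then
$\widehat a,\widehat b\in H_e$, and $S$ contains
$\{\widehat a,z,\widehat b\}=\widehat{a^*zb}$. The products $a^*zb$
span $fAZAe=fAe$, so again $S=H$.
\end{proof}

\end{document}
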